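# Outer automorphism groups of solvable minimax groups: S-arithmeticity, linearity and finiteness properties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let Γ be a virtually torsion-free, virtually solvable minimax group with spectrum S. We prove that Out(Γ) is S-arithmetic whenever the Fitting subgroup is unipotently S-arithmetic, answering a question of Deré and Pengitore. With no hypothesis on the Fitting subgroup, we compute the finite residual of Out(Γ) and show that the quotient is S-arithmetic in a generalized sense. This decides exactly when Out(Γ) is residually finite or linear over ℚ. We also prove a local–global criterion for Out(Γ) to have type $F_n$, and answer a question of Andrew, Hughes and Valiunas.

## 1. Introduction

A virtually solvable group is *minimax* if it has a finite subnormal series whose factors are finite, infinite cyclic, or quasicyclic groups $\mathbb Z(p^\infty)$. Its *spectrum* is the finite set $S$ of primes for which $\mathbb Z(p^\infty)$ occurs.

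Let $\mathfrak M$ be the class of virtually torsion-free, virtually solvable minimax groups. We do not assume finite generation. The class contains every finitely generated, virtually torsion-free, virtually solvable group of finite abelian ranks. For $\Gamma\in\mathfrak M$, the maximal normal torsion subgroup $\tau$ is finite, and we put $\hat\Gamma=\Gamma/\tau$.

A group is *unipotently S-arithmetic* if it is isomorphic to an $S$-arithmetic subgroup of a unipotent $\mathbb Q$-group.

### Previous results

Baues and Grunewald [BG] proved that $\operatorname{Out}(\Gamma)$ is arithmetic when $\Gamma$ is virtually polycyclic, which is the case $S=\emptyset$. This strengthened Wehrfritz's theorem that it is linear over $\mathbb Z$ [We].

For $S\neq\emptyset$, the best general results are those of Deré and Pengitore [DP, Theorems B and C]. They assume that $\Gamma$ is finitely generated, that $\tau=1$, and that $F=\operatorname{Fitt}(\Gamma)$ is unipotently $S$-arithmetic. They prove that

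- the group $A_{\Gamma|F}=\ker(\operatorname{Aut}(\Gamma)\to\operatorname{Aut}(\Gamma/F))$ is $S$-arithmetic in its Zariski closure;
- $\operatorname{Out}(\Gamma)$ maps onto an $S$-arithmetic group with virtually abelian kernel.

They ask whether $A_{\Gamma|F}$ can be $S$-arithmetic when the hypothesis on $F$ fails (Question 1). They also ask when, under that hypothesis, $\operatorname{Out}(\Gamma)$ itself is $S$-arithmetic (Question 2).

More recently, Andrew, Hughes and Valiunas [AHV] characterized finite generation of $\operatorname{Out}(\Gamma)$ for ascending HNN extensions of $\mathbb Z^m$, the metabelian Leary–Minasyan groups. They ask whether, for each $n$, one of these groups has outer automorphism group of type $F_n$ but not $F_{n+1}$.

### New results

The answer to Question 2 of [DP] is "always".

**Theorem 1.** *Let $\Gamma\in\mathfrak M$ have spectrum $S$, and suppose that $\operatorname{Fitt}(\hat\Gamma)$ is unipotently $S$-arithmetic. Then $\operatorname{Out}(\Gamma)$ is isomorphic to an $S$-arithmetic subgroup of a linear algebraic $\mathbb Q$-group.*

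No passage to a finite-index subgroup is needed.

To remove the hypothesis we enlarge the class of $S$-arithmetic groups. Let $G$ be a linear algebraic $\mathbb Q$-group, and let $\mathbf N=(N_p)_{p\in S}$ be a family of normal subgroups with $N_p$ defined over $\mathbb Q_p$. Call a subgroup of $G(\mathbb Q)$ **$\mathbf N$-arithmetic** if it is commensurable with
$$\{g\in G(\mathbb Z[1/S]) : gN_p\in K_p\text{ for all }p\in S\},$$
where each $K_p$ is a compact open subgroup of $(G/N_p)(\mathbb Q_p)$. Call it **mixed $S$-arithmetic** if it is $\mathbf N$-arithmetic for some $\mathbf N$.

Taking all $N_p=G$ gives the $S$-arithmetic groups, and taking all $N_p=1$ gives the arithmetic groups. An intermediate example is $\mathrm{SL}_n(\mathbb Z[1/p])\times \mathrm{SL}_n(\mathbb Z[1/q])$.

Let $F=\operatorname{Fitt}(\hat\Gamma)$, and let $\mathbf F$ be the unipotent $\mathbb Q$-group given by its Mal'cev completion. For $p\in S$, let $F_p$ be the closure of $F$ in $\mathbf F(\mathbb Q_p)$, and put
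$$\mathfrak f_p=\operatorname{Lie}(\mathbf F)\otimes\mathbb Q_p,\qquad \mathfrak d_p=\{X\in\mathfrak f_p:\exp(\mathbb Q_pX)\subseteq F_p\}.$$
We will see that $\mathfrak d_p$ is a $\Gamma$-invariant ideal. Put $D_p=\exp\mathfrak d_p$, regarded as an algebraic group, and
$$r_p=\dim_{\mathbb Q_p}\operatorname{coker}\big(\mathfrak f_p^{\,\Gamma}\longrightarrow(\mathfrak f_p/\mathfrak d_p)^{\Gamma}\big).$$

**Theorem 2.** *Let $\Gamma\in\mathfrak M$ have spectrum $S$, and let $R$ be the intersection of the finite-index subgroups of $\operatorname{Out}(\Gamma)$. Then*
$$R\cong\bigoplus_{p\in S}\mathbb Z(p^\infty)^{r_p},$$
*and $\operatorname{Out}(\Gamma)/R$ is isomorphic to a mixed $S$-arithmetic group. Consequently the following are equivalent:*

1. *$r_p=0$ for all $p\in S$;*
2. *$\operatorname{Out}(\Gamma)$ is isomorphic to a mixed $S$-arithmetic group;*
3. *$\operatorname{Out}(\Gamma)$ is linear over $\mathbb Z[1/S]$;*
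4. *$\operatorname{Out}(\Gamma)$ is linear over $\mathbb Q$;*
5. *$\operatorname{Out}(\Gamma)$ is residually finite;*
6. *$\operatorname{Out}(\Gamma)$ is virtually torsion-free.*

*These conditions hold if $\Gamma$ is finitely generated and $F$ is abelian.*

Let $H$ be the algebraic hull of $\hat\Gamma$ (see §4). Let $G$ be the Zariski closure of $A=A_{\hat\Gamma|F}$ in $\operatorname{Aut}(H)$. Let $N_p$ be the kernel of the action of $G$ on $H/D_p$, and let $I_p\le N_p$ be the group of conjugations by elements of $D_p$.

**Theorem 3.** *For every $\Gamma\in\mathfrak M$, the group $A$ is $(N_p)_{p\in S}$-arithmetic in $G$, and $A\cdot\operatorname{Inn}(\hat\Gamma)$ has finite index in $\operatorname{Aut}(\hat\Gamma)$. Moreover, $A$ is $S$-arithmetic in $G$ if and only if $(G/N_p)(\mathbb Q_p)$ is compact for every $p\in S$.*

The last theorem uses the compactness properties $C_n$ of Abels and Tiemeyer [AT]. Here $C_1$ is compact generation and $C_2$ is compact presentability.

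**Theorem 4.** *For $\Gamma\in\mathfrak M$ and $n\ge1$, the group $\operatorname{Out}(\Gamma)$ has type $F_n$ if and only if $(N_p/I_p)(\mathbb Q_p)$ has type $C_n$ for every $p\in S$.*

Section 7 gives four examples.

- For each $n$, an ascending HNN extension of $\mathbb Z^{n+2}$ has outer automorphism group of type $F_n$ but not $F_{n+1}$. This answers the question from [AHV].
- The group $A_{\Gamma|F}$ can be $S$-arithmetic in $G$ although $F$ is not unipotently $S$-arithmetic. This answers Question 1 of [DP].
- The subgroup $R$ can be nontrivial. In fact, a finitely presented, torsion-free metabelian group in $\mathfrak M$ can have an outer automorphism group that is not linear over any field.
- The word "mixed" cannot be removed from Theorem 2, even up to commensurability.

Our proofs use the algebraic hull, but not Theorems B and C of [DP]. An adelic description of $F$ replaces the thickenings and unipotent shadows used there. The reduction of $\operatorname{Out}(\Gamma)$ to a central quotient follows [BG]. The auxiliary torus in §5 comes from the treatment of Baumslag–Solitar groups in [DP, §7.1].

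## 2. Mixed S-arithmetic groups

All algebraic groups are linear. We write $\mathbb A$ for the finite adeles of $\mathbb Q$, and $\mathbb A^S$ for the finite adeles away from $S$. We use the following standard facts. For the first four see [PR, Chapters 3–6], in particular Theorems 4.1, 5.1 and 6.14. For the last see [PR, Chapter 7] and [Se, Chapter 6].

- **(F1)** A surjective $\mathbb Q$-homomorphism maps arithmetic subgroups to arithmetic subgroups.
- **(F2)** The set $G(\mathbb Q)\backslash G(\mathbb A)/C$ is finite for every compact open subgroup $C$.
- **(F3)** A surjective homomorphism of $\mathbb Q_p$-groups induces an open map on $\mathbb Q_p$-points, whose image has finite index.
- **(F4)** An $S$-arithmetic subgroup of a torus is finitely generated.
- **(F5)** If $V$ is unipotent, then $V(\mathbb Q)$ is dense in $V(\mathbb A)$. The arithmetic subgroups of $V$ are the finitely generated Zariski-dense subgroups of $V(\mathbb Q)$. Each lies between the exponentials of two lattices in $\operatorname{Lie}V$.

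We also use that a quotient map with unipotent kernel is surjective on $k$-points, for any field $k$ of characteristic zero over which it is defined.

If $\Omega\le G(\mathbb A)$ is open and $C\le\Omega$ is compact open, then
$$(G(\mathbb Q)\cap\Omega)\backslash\Omega/C\quad\text{is finite},\tag{2.1}$$
because this set injects into the one in (F2).

For a family $\mathbf N$ as in the introduction, put
$$G_{\mathbf N}=G(\mathbb A^S)\times\prod_{p\in S}(G/N_p)(\mathbb Q_p),$$
and let $j:G(\mathbb Q)\to G_{\mathbf N}$ be the diagonal embedding. The $\mathbf N$-arithmetic subgroups are those commensurable with $j^{-1}(K)$ for one, and hence every, compact open subgroup $K\le G_{\mathbf N}$.

Such a subgroup contains an arithmetic subgroup and is virtually contained in $G(\mathbb Z[1/S])$. It is therefore virtually torsion-free and residually finite. By inducing a representation, it is also linear over $\mathbb Z[1/S]$.

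**Lemma 2.1.** *Let $\Delta$ be $\mathbf N$-arithmetic in $G$.*

*(a) If $G'\le G$ is a $\mathbb Q$-subgroup, then $\Delta\cap G'$ is $(N_p\cap G')$-arithmetic in $G'$.*

*(b) If $f:G\to G'$ is a surjective $\mathbb Q$-homomorphism, then $f(\Delta)$ is $(f(N_p))$-arithmetic in $G'$.*

*(c) The group $\Delta$ is $S$-arithmetic in $G$ if and only if every $(G/N_p)(\mathbb Q_p)$ is compact.*

*Proof.* (a) The group $G'_{\mathbf N\cap G'}$ is a closed subgroup of $G_{\mathbf N}$, so it meets compact open subgroups in compact open subgroups.

(b) Put $N'_p=f(N_p)$. Choose compact open subgroups $K=K^S\times\prod K_p$ of $G_{\mathbf N}$ and $K'=K'^S\times\prod K'_p$ of $G'_{\mathbf N'}$ with $f(K)\le K'$. We may assume $\Delta=j^{-1}(K)$. We must show that $f(\Delta)$ has finite index in $\Delta'=j^{-1}(K')$.

Let $\Omega$ be the preimage of $\prod K_p$ in $\prod_{p\in S}G(\mathbb Q_p)$, and define $\Omega'$ similarly. Applying (2.1) to $K^S\times\Omega$ gives $\Omega=\Delta X$ with $X$ compact.

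By (F3), $f(\Omega)$ is open and contains a finite-index subgroup of $\prod N'_p(\mathbb Q_p)$, and $\Omega'/\prod N'_p(\mathbb Q_p)$ is compact. Hence $f(\Omega)$ has finite index in $\Omega'$. It follows that $\Omega'=f(\Delta)X'$ with $X'$ compact.

Choose a compact open subgroup $C'\le\Omega'$. Its preimage $\Lambda'$ in $\Delta'$ is arithmetic. The set $f(\Delta)\backslash\Delta'/\Lambda'$ injects into the finite set $f(\Delta)\backslash\Omega'/C'$.

A double coset $f(\Delta)y\Lambda'$ consists of $[y\Lambda'y^{-1}:y\Lambda'y^{-1}\cap f(\Delta)]$ cosets of $f(\Delta)$. This number is finite, since by (F1) the group $y\Lambda'y^{-1}$ is arithmetic and $f(\Delta)$ contains an arithmetic subgroup.

(c) If the groups are compact, take $K_p=(G/N_p)(\mathbb Q_p)$. Conversely, if $\Delta$ is $S$-arithmetic, then $G(\mathbb Z[1/S])$ has relatively compact image in $(G/N_p)(\mathbb Q_p)$. By (2.1) the same is true of $G(\mathbb Q_p)$. Now apply (F3). ∎

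The next lemma is the usual construction for finite extensions of arithmetic groups; compare [GP] and [BG].

**Lemma 2.2.** *Let $P$ be a Zariski-dense $\mathbf N$-arithmetic subgroup of $G$. Suppose that $P$ is normal of finite index in an abstract group $O$. Suppose also that conjugation on $P$ by each $o\in O$ extends to a $\mathbb Q$-automorphism $\theta_o$ of $G$ preserving every $N_p$. Then $O$ embeds as an $\mathbf N$-arithmetic subgroup in a $\mathbb Q$-group containing $G$ with finite index.*

*Proof.* By density, $\theta$ is a homomorphism and $\theta_x$ is conjugation by $x$ for $x\in P$. Hence $\{(x^{-1},x):x\in P\}$ is a normal subgroup of $G\rtimes_\theta O$. Let $\tilde G$ be the quotient. Both $G$ and $O$ embed in it, with intersection $P$.

If $o_1,\dots,o_s$ represent $O/P$, then $\tilde G=\bigsqcup Go_i$. Writing $o_io_k=x_{ik}o_l$ with $x_{ik}\in P$, we have
$$(go_i)(g'o_k)=g\,\theta_{o_i}(g')\,x_{ik}\,o_l.$$
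Thus $\tilde G$ is an affine, hence linear, $\mathbb Q$-group with $O\le\tilde G(\mathbb Q)$. Each $N_p$ is normal in $\tilde G$. By Lemma 2.1(a), the $\mathbf N$-arithmetic subgroups of $\tilde G$ are commensurable with $P$, and so with $O$. ∎

## 3. Subgroups of unipotent groups

**Lemma 3.1.** *Let $V$ be a unipotent $\mathbb Q$-group. Let $E\le V(\mathbb Q)$ be Zariski dense, with relatively compact image in $V(\mathbb A^S)$. Denote its closures in $V(\mathbb A)$, $V(\mathbb A^S)$ and $V(\mathbb Q_p)$ by $\bar E$, $E^S$ and $E_p$.*

*(a) The group $\bar E$ is open, $\bar E=E^S\times\prod_{p\in S}E_p$, and $\bar E\cap V(\mathbb Q)=E$.*

*(b) For $p\in S$ there is a unique normal $\mathbb Q_p$-subgroup $D_p$ of $V$ such that $D_p(\mathbb Q_p)\le E_p$ with compact quotient. Its Lie algebra is $\{X:\exp(\mathbb Q_pX)\subseteq E_p\}$.*

*(c) With $\mathbf D=(D_p)$, the closure $K$ of $j(E)$ in $V_{\mathbf D}$ is compact and open, and $E=j^{-1}(K)$.*

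*(d) If $E$ is $\mathbf N$-arithmetic, then $D_p=N_p$.*

*Proof.* (a) The group $E$ contains a finitely generated Zariski-dense subgroup, and hence contains $\exp L$ for some lattice $L$. The closure $C=\exp(L\otimes\hat{\mathbb Z})$ of $\exp L$ is an open symmetric neighbourhood of $1$, and $C\cap V(\mathbb Q)=\exp L$. Therefore $\bar E=EC$ is open and $\bar E\cap V(\mathbb Q)=E$.

If $x\in\bar E$, then $\exp(\lambda\log x)\in\bar E$ for all $\lambda\in\hat{\mathbb Z}$, by continuity. Taking $\lambda$ idempotent gives the product decomposition.

(b) We first show that a closed noncompact subgroup $E'$ of a unipotent $p$-adic group contains a line $\exp(\mathbb Q_pX)$ with $X\ne0$. Choose $X_i\in\log E'$ with $\|X_i\|=p^{k_i}\to\infty$. A subsequence of $p^{k_i}X_i$ converges to some $X$ of norm one. For any $t\in\mathbb Q_p$ we eventually have $tp^{k_i}\in\mathbb Z_p$, so $\exp(tp^{k_i}X_i)\in E'$. Hence $\exp(tX)\in E'$.

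Now choose a normal $\mathbb Q_p$-subgroup $D_p$ of maximal dimension with $D_p(\mathbb Q_p)\le E_p$. Suppose that the open subgroup $E'=E_p/D_p(\mathbb Q_p)$ of $(V/D_p)(\mathbb Q_p)$ is not compact. Let $(Z_i)$ be the upper central series of $V/D_p$, and take $i$ minimal with $E'\cap Z_i$ noncompact. This intersection contains a line $\exp(\mathbb Q_pX)$.

For $g\in E'$, the polynomial map $t\mapsto\log[g,\exp tX]$ takes values in the compact set $\log(E'\cap Z_{i-1})$. It is therefore constant, and so zero. Since $E'$ is Zariski dense, the line is central. This contradicts the maximality of $D_p$.

A compact subgroup contains no line. This gives the formula for the Lie algebra, and hence uniqueness.

(c) This follows from (a) and (b).

(d) The formula in (b) is unchanged on passing to a finite-index subgroup, because $\mathbb Q_p$ is divisible. So assume $E=j^{-1}(K')$, where $K'\le V_{\mathbf N}$ is compact open. By (F5), $\bar E$ is the preimage of $K'$ in $V(\mathbb A)$. Thus $N_p$ has the property in (b). ∎

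**Lemma 3.2.** *Let $\Delta$ be $\mathbf N$-arithmetic in $G$, and let $W\le G$ be a unipotent $\mathbb Q$-subgroup. If $E_1$ has finite index in $\Delta\cap W$, then some finite-index subgroup $\Delta'\le\Delta$ satisfies $\Delta'\cap W\le E_1$.*

*Proof.* By Lemmas 2.1(a) and 3.1, $E_1=j^{-1}(K_1)$ for a compact open subgroup $K_1$ of $W_{\mathbf N\cap W}$. The latter is a closed subgroup of $G_{\mathbf N}$. Choose a compact open $K\le G_{\mathbf N}$ with $K\cap W_{\mathbf N\cap W}\le K_1$, and put $\Delta'=\Delta\cap j^{-1}(K)$. ∎

**Lemma 3.3.** *Let $J\trianglelefteq E$ be subgroups of a unipotent $\mathbb Q$-group, with $J$ $(I_p)$-arithmetic and $E$ $(M_p)$-arithmetic. Suppose that $I_p\le M_p$ and that $M_p/I_p$ is commutative of dimension $r_p$. Then $E/J$ has a finite-index subgroup isomorphic to $\bigoplus_{p\in S}\mathbb Z(p^\infty)^{r_p}$.*

*Proof.* By Lemma 3.1(a),
$$E/J\cong\bar E/\bar J=(E^S/J^S)\times\prod_{p\in S}E_p/J_p,$$
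and the first factor is finite. Since $E_p/M_p(\mathbb Q_p)$ is compact and $J_p$ is open, the group $M_p(\mathbb Q_p)/(M_p(\mathbb Q_p)\cap J_p)$ has finite index in $E_p/J_p$. Since $J_p/I_p(\mathbb Q_p)$ is compact, this group is the quotient of $(M_p/I_p)(\mathbb Q_p)\cong\mathbb Q_p^{r_p}$ by a compact open subgroup. It is therefore isomorphic to $(\mathbb Q_p/\mathbb Z_p)^{r_p}$. ∎

## 4. The automorphism group

In this section $\Gamma\in\mathfrak M$ and $\tau=1$.

### The hull

We use the following theorem. See [DP, Theorem A and §3], and [AN] for the original construction.

> There is a $\mathbb Q$-group $H$ with $H^\circ$ solvable such that $\Gamma$ is a Zariski-dense subgroup of $H(\mathbb Q)$. Its unipotent radical $U$ has dimension equal to the Hirsch length of $\Gamma$ and satisfies $C_H(U)\le U$. These properties determine $H$. Every automorphism of $\Gamma$ extends uniquely to a $\mathbb Q$-automorphism of $H$, and $F=\operatorname{Fitt}(\Gamma)=\Gamma\cap U$.

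The group $U$ consists of all unipotent elements of $H$, and $\mathbf F$ is the Zariski closure of $F$.

Put $Q=\Gamma/F$ and $Q_0=(\Gamma\cap H^\circ)/F$. The group $Q_0$ embeds in the rational points of the torus $H^\circ/U$, hence in $(k^\times)^d$ for a number field $k$. Now $k^\times$ is the product of a finite group and a free abelian group. As $Q_0$ has finite Hirsch length, it is finitely generated abelian.

We recall from [BG, §3] why $\operatorname{Aut}(H)$ is algebraic. Write $H=U\rtimes L$ with $L$ a Levi subgroup. Then $L$ embeds in the algebraic group $\operatorname{Aut}(U)$. Let $N(L)$ be its normalizer there. The group $U\rtimes N(L)$ acts on its normal subgroup $H$ by conjugation. By conjugacy of Levi subgroups, it induces every algebraic automorphism of $H$.

Dividing by the kernel makes $\operatorname{Aut}(H)$ a $\mathbb Q$-group acting faithfully and morphically on $H$, with $\operatorname{Aut}(\Gamma)\le\operatorname{Aut}(H)(\mathbb Q)$. By rigidity of tori, its identity component acts trivially on $H^\circ/U$. It also acts trivially on $H/H^\circ$. Write $c:H\to\operatorname{Aut}(H)$ for the conjugation homomorphism.

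### The groups $D_p$ and $N_p$

We check that Lemma 3.1 applies to $F\le\mathbf F(\mathbb Q)$. Take a subnormal series of $F$ whose factors are cyclic or are $\mathbb Z(p^\infty)$ with $p\in S$. Let $F_0$ be generated by lifts of generators of the cyclic factors.

The closure of $F_0$ in $\mathbf F(\mathbb A^S)$ is compact. It is closed under $p$-th roots for $p\in S$, since $p$ is a unit in $\prod_{\ell\notin S}\mathbb Z_\ell$. By induction along the series, it contains $F$.

Lemma 3.1 therefore gives the groups $D_p$ of the introduction. By uniqueness they are invariant under $\operatorname{Aut}(\Gamma)$, and by density they are normal in $H$.

The group $G$, being the Zariski closure of $A$, preserves $\mathbf F$ and each $D_p$, and acts trivially on $H/\mathbf F$. So $N_p$ and $I_p=c(D_p)$ are well-defined normal subgroups of $G$. The group $\operatorname{Aut}(\Gamma)$ normalizes $G$, $N_p$ and $I_p$.

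If $F$ is unipotently $S$-arithmetic, then it is $S$-arithmetic in $\mathbf F$, by uniqueness of the Mal'cev completion. In that case Lemma 3.1(d) gives
$$D_p=\mathbf F,\qquad N_p=G,\qquad r_p=0\qquad(p\in S).\tag{4.1}$$

### Proof of Theorem 3

Regard $\Gamma$ as a subgroup of $H_{\mathbf D}$. Let $K$ be the closure of $F$ in $\mathbf F_{\mathbf D}$. It is compact and open in $\mathbf F_{\mathbf D}$, it is normalized by $\Gamma$, and it meets $\mathbf F(\mathbb Q)$ in $F$. Also $\Gamma K\cap\mathbf F_{\mathbf D}=K$.

The group $G_{\mathbf N}$ acts continuously on $H_{\mathbf D}$, and $\gamma^{-1}\varphi(\gamma)\in\mathbf F_{\mathbf D}$ for all $\varphi\in G_{\mathbf N}$ and $\gamma\in\Gamma$. Define the subgroup
$$\mathcal K=\{\varphi\in G_{\mathbf N}:\varphi(\Gamma K)=\Gamma K\}=\{\varphi\in G_{\mathbf N}:\gamma^{-1}\varphi^{\pm1}(\gamma)\in K\text{ for all }\gamma\in\Gamma\}.$$
For $\varphi\in G(\mathbb Q)$, the last condition says that $\gamma^{-1}\varphi^{\pm1}(\gamma)\in F$ for all $\gamma$. Hence $j^{-1}(\mathcal K)=A$. We show that $\mathcal K$ is open and compact.

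*Openness.* By Lemma 3.1(a), a finitely generated Zariski-dense subgroup of $F$ has open closure in $K$, and this closure has finite index. We can therefore choose a finite set $Y\subset\Gamma$ that generates $\Gamma$ modulo $F$ and has $\langle Y\cap F\rangle$ dense in $K$.

Suppose $y^{-1}\varphi^{\pm1}(y)\in K$ for all $y\in Y$. Then $\varphi^{\pm1}(K)\le K$, and so $\varphi^{\pm1}(\Gamma K)\le\Gamma K$. Thus $\mathcal K$ is defined by finitely many open conditions. As an open subgroup, it is also closed.

*Compactness.* Fix $p\in S$. Choose a finite-dimensional $G$-stable subspace of $\mathbb Q_p[H/D_p]$ that generates this algebra. The group $G/N_p$ acts faithfully on this subspace, so it is a closed subgroup of the corresponding general linear group.

By Zariski density, evaluation at suitable $\gamma_1,\dots,\gamma_m\in\Gamma$ gives a basis of the dual space. Let $f_1,\dots,f_m$ be the dual basis. The matrix entries of $\varphi^{\mp1}$ are then the numbers $f_i(\varphi^{\pm1}(\gamma_k))$. They are bounded for $\varphi\in\mathcal K$, because $\varphi^{\pm1}(\gamma_k)$ lies in the compact set $\gamma_kK$.

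Thus $\mathcal K$ has relatively compact image in $(G/N_p)(\mathbb Q_p)$. The same argument with $\mathbb Q[H]$ shows that its image in $G(\mathbb A^S)$ is relatively compact. So $\mathcal K$ is compact and $A$ is $\mathbf N$-arithmetic. The criterion for $S$-arithmeticity is Lemma 2.1(c).

*Finite index.* The finite-index subgroup $\operatorname{Aut}(\Gamma)\cap\operatorname{Aut}(H)^\circ$ acts trivially on $Q_0$ and on $Q/Q_0$. The automorphisms of $Q$ with this property form the group $Z^1(Q/Q_0,Q_0)$, in which the coboundaries are the conjugations by $Q_0$. The group $H^1(Q/Q_0,Q_0)$ is finite. Hence $\operatorname{Inn}(Q)$ has finite index in the image of $\operatorname{Aut}(\Gamma)\to\operatorname{Aut}(Q)$. Its preimage is $A\cdot\operatorname{Inn}(\Gamma)$. ∎

### Inner automorphisms

Put $W=c(\mathbf F)$. It is a unipotent normal $\mathbb Q$-subgroup of $G$.

**Lemma 4.1.**

*(a) If $\gamma\in\Gamma$ and $c(\gamma)$ is unipotent, then $\gamma\in F$. In particular, $\operatorname{Inn}(\Gamma)\cap W=c(F)$.*

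*(b) The group $c(F)$ is $(I_p)$-arithmetic in $W$.*

*(c) The group $(W\cap N_p)/I_p$ is commutative of dimension $r_p$.*

*Proof.* (a) The semisimple part $\gamma_s$ satisfies $c(\gamma_s)=1$. So $\gamma_s\in C_H(U)\le U$, which forces $\gamma_s=1$. Hence $\gamma\in\Gamma\cap U=F$.

(b) Apply Lemmas 3.1(c) and 2.1(b).

(c) Let $D_p^+\le\mathbf F$ consist of the elements that are central in $H$ modulo $D_p$. Then $W\cap N_p=c(D_p^+)$, and $D_p^+/D_p$ is commutative. Since $\Gamma$ is Zariski dense, $D_p^+/D_p$ has Lie algebra $(\mathfrak f_p/\mathfrak d_p)^\Gamma$. Similarly, over $\mathbb Q_p$ the kernel of $c|_{\mathbf F}$ has Lie algebra $\mathfrak f_p^\Gamma$. The Lie algebra of $c(D_p^+)/c(D_p)$ is therefore the cokernel defining $r_p$. ∎

## 5. Proof of Theorems 1 and 2

Let $\Gamma\in\mathfrak M$ be arbitrary. The notation of §4 now refers to $\hat\Gamma$.

### Step 1. The finite normal subgroup

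Let $\kappa:\operatorname{Aut}(\Gamma)\to\operatorname{Aut}(\hat\Gamma)$ be the natural map. Choose $m$ such that the subgroup $\Gamma^m$ generated by the $m$-th powers is torsion-free. It has finite index, since a minimax group of finite exponent is finite.

As $\Gamma^m\cap\tau=1$, the group $\Gamma$ is the fibre product of $\hat\Gamma$ and $\Gamma/\Gamma^m$ over $\hat\Gamma/\hat\Gamma^m$. So $\kappa$ maps the group of automorphisms trivial on $\Gamma/\Gamma^m$ isomorphically onto the group of automorphisms trivial on $\hat\Gamma/\hat\Gamma^m$. In particular, $\kappa$ has finite kernel and finite-index image. The same then holds for $\operatorname{Out}(\Gamma)\to\operatorname{Out}(\hat\Gamma)$.

Let $A_0$ consist of the automorphisms of $\Gamma$ that are trivial on $\Gamma/\Gamma^m$ and whose image under $\kappa$ lies in $A\cap G^\circ$. We identify $A_0$ with $\kappa(A_0)$. It has finite index in $A$ and is Zariski dense in $G^\circ$. Put
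$$J=A_0\cap\operatorname{Inn}(\Gamma),\qquad E=A_0\cap W,\qquad J_W=J\cap W.$$
All four groups are normal in $\operatorname{Aut}(\Gamma)$.

By Theorem 3, $A_0/J$ has finite index in $\operatorname{Out}(\Gamma)$. The group $J$ has finite index in $A\cap\operatorname{Inn}(\hat\Gamma)$, so $J_W$ has finite index in $c(F)$ by Lemma 4.1(a). Finally,
$$[\operatorname{Inn}(\Gamma),A_0]\le J_W.\tag{5.1}$$
Indeed, this commutator group lies in $J$, and $[c(\gamma),a]=c(\gamma\,a(\gamma)^{-1})\in c(F)$ for $a\in A$ and $\gamma\in\hat\Gamma$.

### Step 2. The divisible subgroup

By Theorem 3 and Lemma 2.1(a), $E$ is $(W\cap N_p)$-arithmetic. Lemmas 3.3 and 4.1 give a finite-index subgroup $E_1\le E$ containing $J_W$ with
$$E_1/J_W\cong\bigoplus_{p\in S}\mathbb Z(p^\infty)^{r_p}.$$
Being divisible, $E_1/J_W$ is the smallest finite-index subgroup of $E/J_W$. Hence $E_1$ is normal in $\operatorname{Aut}(\Gamma)$.

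Let $R_0\cong E_1/J_W$ be the image of $E_1$ in $\operatorname{Out}(\Gamma)$, and put $O=\operatorname{Out}(\Gamma)/R_0$. We will show that $O$ is mixed $S$-arithmetic.

### Step 3. The remaining inner automorphisms

Let $\pi:G^\circ\to B=G^\circ/W$ be the quotient map, and put
$$\Delta=\pi(A_0),\qquad Z=\pi(J).$$
By Lemma 2.1, $\Delta$ is $(\pi(N_p\cap G^\circ))$-arithmetic. It is Zariski dense in the connected group $B$.

The group $\operatorname{Aut}(\Gamma)$ acts on $B$ by $\mathbb Q$-automorphisms preserving $\Delta$ and $Z$. By (5.1) and density, $\operatorname{Inn}(\Gamma)$ acts trivially. In particular, $Z$ is central in $B$.

Moreover, $Z$ contains no nontrivial unipotent element. Indeed, if $\pi(c(\gamma))$ is unipotent, then so is $c(\gamma)$, because $W$ is unipotent. Then $c(\gamma)\in W$ by Lemma 4.1(a).

Let $T$ be the maximal central torus of $B$. Let $\chi$ be the quotient map from $B$ onto the torus $B/(R_u(B)[B,B])$, where $R_u(B)$ is the unipotent radical. Its restriction to $T$ has finite kernel. By (F4), $\chi(\Delta)$ is finitely generated. Consider the natural homomorphism
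$$\ell:\Delta\to\mathcal V:=\chi(\Delta)\otimes_{\mathbb Z}\mathbb Q,$$
whose image is a lattice. Let $\mathcal V_0$ be the span of $\ell(Z)$, and let $\mathcal V_T$ be the span of $\ell(\Delta\cap T)$.

**Claim.** *We have $\mathcal V_0\subseteq\mathcal V_T$, and $\ell$ has finite kernel on both $Z$ and $\Delta\cap T$.*

The kernel on $\Delta\cap T$ is torsion, because $\chi|_T$ has finite kernel.

Let $z\in Z$ have Jordan decomposition $z=z_sz_u$. Both factors are central and rational. A positive power of $z_s$ lies in $T$. A positive power of $z_u$ lies in $\Delta$, since $\Delta$ contains an arithmetic subgroup. So for some $k\ge1$ we have
$$z_s^k\in\Delta\cap T,\qquad k\,\ell(z)=\ell(z_s^k).$$
This gives $\mathcal V_0\subseteq\mathcal V_T$. If $\ell(z)=0$, then $z_s$ has finite order. A positive power of $z$ is then unipotent, hence trivial.

Both kernels are thus torsion. They are finite because $\Delta$ is virtually torsion-free. This proves the claim.

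The action of $\operatorname{Aut}(\Gamma)$ on $\mathcal V$ factors through the finite group $\operatorname{Aut}(\Gamma)/A_0\operatorname{Inn}(\Gamma)$. Maschke's theorem gives an invariant decomposition
$$\mathcal V=\mathcal V_0\oplus\mathcal V_1\oplus\mathcal V_2,\qquad\mathcal V_T=\mathcal V_0\oplus\mathcal V_1.$$
Write $\ell=(\ell_0,\ell_1,\ell_2)$, and put $\Delta_1=\ker\ell_0$ and $\Lambda=\ell_1(\Delta)$. Both are $\operatorname{Aut}(\Gamma)$-invariant. The subgroup $\ell(Z)$ has finite index in the lattice $\ell_0(\Delta)$. Together with the claim, this gives
$$[\Delta:\Delta_1Z]<\infty,\qquad|\Delta_1\cap Z|<\infty.\tag{5.2}$$

Let $q:B\to B/T$ be the quotient map. We show that the equivariant homomorphism
$$(q,\ell_1):\Delta_1\longrightarrow q(\Delta)\times\Lambda\tag{5.3}$$
has finite kernel and finite-index image.

Its kernel is $\Delta\cap T\cap\ker\ell$, which is finite. For the image, put $\Delta_2=\ker(\ell_0,\ell_1)$. Then $\Delta_2(\Delta\cap T)$ has finite index in $\Delta$, so the image of $\Delta_2$ has finite index in $q(\Delta)\times0$. The image of $\Delta_1\cap T$ is $1\times(\ell(\Delta\cap T)\cap\mathcal V_1)$, which has finite index in $1\times\Lambda$.

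### Step 4. Realizing $\Lambda$ in a torus

Let $d$ be the product of the primes in $S\cup\{2\}$, and let $T_0$ be the norm-one torus of $\mathbb Q(\sqrt d)$. Every $p\in S$ ramifies in this field, so an $S$-unit of norm one is a unit. By Dirichlet's theorem, $T_0$ has an infinite cyclic $S$-arithmetic subgroup $\langle\varepsilon\rangle$. It is Zariski dense because $T_0$ has dimension one.

Identify $\Lambda\cong\mathbb Z^s$ with $\langle\varepsilon\rangle^s\le T_0^s(\mathbb Q)$. The action of $\mathrm{GL}_s(\mathbb Z)$ on $\Lambda$ extends to an action on $T_0^s$ by $\mathbb Q$-automorphisms. Put
$$G_1=(B/T)\times T_0^s,\qquad N^1_p=q\pi(N_p\cap G^\circ)\times T_0^s.$$
By Lemma 2.1(b), $q(\Delta)\times\Lambda$ is a Zariski-dense $(N_p^1)$-arithmetic subgroup of the connected group $G_1$. The action of $\operatorname{Aut}(\Gamma)$ on it extends to an action on $G_1$ by $\mathbb Q$-automorphisms preserving each $N_p^1$.

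### Step 5. Removing the finite kernels

Let $A_*$ be the preimage of $\Delta_1$ in $A_0$, and put $P=A_*/E_1$. The map $P\to\Delta_1$ is surjective with finite kernel $E/E_1$. By (5.2) and (5.3), the two $\operatorname{Aut}(\Gamma)$-equivariant homomorphisms
$$\alpha:P\to O,\qquad\beta:P\to q(\Delta)\times\Lambda$$
have finite kernels and finite-index images.

The group $P$ is virtually torsion-free. To see this, use Lemma 3.2 to choose a finite-index subgroup $A_1\le A_0$ with $A_1\cap W\le E_1$. Shrinking $A_1$, we may assume that $\pi(A_1)$ is torsion-free. The image of $A_1\cap A_*$ in $P$ has finite index and embeds in $\pi(A_1)$.

Choose a torsion-free normal subgroup of finite index in $P$. By (5.1), the finite-index subgroup $A_*\operatorname{Inn}(\Gamma)$ of $\operatorname{Aut}(\Gamma)$ acts on $P$ by inner automorphisms. So the chosen subgroup has only finitely many $\operatorname{Aut}(\Gamma)$-translates. Their intersection $P_1$ is torsion-free, invariant, and of finite index.

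Both $\alpha$ and $\beta$ are injective on $P_1$. Through $\alpha$, it is a normal subgroup of finite index in $O$. Through $\beta$, it is a Zariski-dense $(N_p^1)$-arithmetic subgroup of $G_1$. By Step 4, the hypotheses of Lemma 2.2 hold. Hence $O$ is $(N_p^1)$-arithmetic in a $\mathbb Q$-group $\tilde G_1$ containing $G_1$ with finite index.

### Conclusion

The group $O$ is residually finite and $R_0$ is divisible. Therefore $R_0=R$, which proves the first assertion of Theorem 2.

Condition (1) implies (2), and (2) implies (3)–(6). Conversely, a group containing $\mathbb Z(p^\infty)$ satisfies none of (3)–(6). For linearity, recall that the finite subgroups of $\mathrm{GL}_n(\mathbb Q)$ have bounded order.

Under the hypothesis of Theorem 1, equation (4.1) gives $R=1$ and $N_p^1=G_1$. Each $\tilde G_1/N_p^1$ is then finite, so $\operatorname{Out}(\Gamma)$ is $S$-arithmetic in $\tilde G_1$. This proves Theorem 1.

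Finally, suppose that $\Gamma$ is finitely generated and $F$ is abelian. Since $Q$ is finitely presented, $F$ is a finitely generated module over $\mathbb ZQ$, and hence over $\mathbb ZQ_0$. Primary decomposition for $Q_0$ gives a $\Gamma$-invariant splitting $\mathfrak f_p=\mathfrak f'\oplus\mathfrak f''$. Here $Q_0$ acts unipotently on $\mathfrak f'$, and fixes no nonzero vector in any subquotient of $\mathfrak f''$.

A finitely generated unipotent subgroup of $\mathrm{GL}(\mathfrak f')$ is relatively compact. So $\log F$ has bounded projection to $\mathfrak f'$, and therefore $\mathfrak d_p\subseteq\mathfrak f''$. It follows that $(\mathfrak f_p/\mathfrak d_p)^\Gamma=(\mathfrak f')^\Gamma=\mathfrak f_p^\Gamma$, so $r_p=0$. This completes the proof of Theorem 2. ∎

## 6. Finiteness properties

Let $\Omega$ be a locally compact group, and let $X$ be a compact symmetric subset containing $1$. The associated Rips complex has as simplices the finite sets $\sigma\subset\Omega$ with $\sigma^{-1}\sigma\subseteq X$. The group has *type $C_n$* if these complexes are *essentially $(n-1)$-connected*. This means that each includes into a larger one by a map that is trivial on $\pi_i$ for all $i<n$.

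This property is a coarse invariant, and for discrete groups it is $F_n$. It is unchanged on passing to a closed cocompact subgroup or to a quotient by a compact normal subgroup. A finite product has it if and only if every factor does. See [AT] and [Ti].

We use Brown's criterion [Br] in the following form. Suppose a group acts on a contractible complex with cell stabilizers of type $F_\infty$, and the complex is a directed union of invariant cocompact subcomplexes. Then the group has type $F_n$ if and only if these subcomplexes are essentially $(n-1)$-connected. We also use that arithmetic groups have type $F_\infty$ [BS].

The next lemma is the idea behind Tiemeyer's local–global principle for $S$-arithmetic groups [Ti].

**Lemma 6.1.** *Let $\lambda:\Sigma\to\Omega$ be a homomorphism from a discrete group to a locally compact group with a compact open subgroup $C$. Suppose that $\lambda(\Sigma)\backslash\Omega/C$ is finite and that $\lambda^{-1}(C)$ has type $F_\infty$. Then $\Sigma$ has type $F_n$ if and only if $\Omega$ has type $C_n$.*

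*Proof.* Let $\Sigma$ act on the full simplex with vertex set $\Omega/C$. Cell stabilizers are commensurable with $\lambda^{-1}(C)$, so they have type $F_\infty$.

For each $C$-bi-invariant $X$, the Rips complex of $\Omega$ projects onto a subcomplex of this simplex. The projection is a homotopy equivalence, with homotopy inverse given by a choice of coset representatives. These subcomplexes exhaust the simplex. They are locally finite and have finitely many $\Sigma$-orbits of vertices, so they are cocompact. Now apply Brown's criterion. ∎

Taking $\Omega$ discrete recovers the standard fact that a group and its quotient by a normal subgroup of type $F_\infty$ have the same properties $F_n$.

**Proof of Theorem 4.** By Step 1 of §5 we may assume $\tau=1$. The map $A/c(F)\to\operatorname{Out}(\Gamma)$ has finite-index image. Its kernel is a subquotient of $\Gamma/F$, so it is finitely generated and virtually abelian. It therefore suffices to treat $A/c(F)$.

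Let $\Omega\le G(\mathbb A)$ be the preimage of the compact open subgroup $\mathcal K$ from §4, so that $A=G(\mathbb Q)\cap\Omega$. By (F3), $\Omega$ contains $\prod_{p\in S}N_p(\mathbb Q_p)$ with compact quotient.

Let $\mathcal I\le\Omega$ be the closure of $c(F)$. The map $c:\mathbf F(\mathbb A)\to W(\mathbb A)$ is open, being a linear surjection in logarithmic coordinates. Hence $\mathcal I=c(\bar F)$. Since $\Omega$ preserves $\bar F$, the subgroup $\mathcal I$ is normal in $\Omega$. By Lemmas 3.1 and 4.1(b), it contains $\prod_{p\in S}I_p(\mathbb Q_p)$ with compact quotient.

It follows that $\Omega/\mathcal I$ has type $C_n$ if and only if $\Omega/\prod I_p(\mathbb Q_p)$ does. This holds if and only if every group $N_p(\mathbb Q_p)/I_p(\mathbb Q_p)=(N_p/I_p)(\mathbb Q_p)$ has type $C_n$.

It remains to check that Lemma 6.1 applies to $A/c(F)\to\Omega/\mathcal I$. Let $C\le\Omega$ be compact open. The double coset condition follows from (2.1). Since $C\mathcal I=C\,c(F)$, the preimage of $C\mathcal I/\mathcal I$ is isomorphic to
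$$(A\cap C)/(c(F)\cap C).$$
Here $A\cap C$ is arithmetic in $G$, and $c(F)\cap C$ is arithmetic in $W$. So this group maps with finite kernel onto an arithmetic subgroup of $G/W$. It therefore has type $F_\infty$. ∎

## 7. Examples

We first record a formula. Let $M$ be a torsion-free abelian minimax group. Let $Q\le\operatorname{Aut}(M)$ be finitely generated and abelian, with no nontrivial unipotent element, and let $C(Q)$ be its centralizer in $\operatorname{Aut}(M)$.

For $\Gamma=M\rtimes Q$ we have $\operatorname{Fitt}(\Gamma)=M$, $A=Z^1(Q,M)\rtimes C(Q)$ and $\operatorname{Inn}(\Gamma)=B^1(Q,M)\rtimes Q$. By Theorem 3,
$$H^1(Q,M)\rtimes\big(C(Q)/Q\big)\quad\text{has finite index in }\operatorname{Out}(\Gamma).\tag{7.1}$$

If some $t\in Q$ does not have $1$ as an eigenvalue, then $H^1(Q,M)$ is finite. Indeed, it has finite rank, and it is annihilated both by $t-1$ and by $f(t)$ for some $f\in\mathbb Z[x]$ with $f(1)\ne0$.

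### 7.1. Every finiteness length occurs

Fix a prime $p$ and $n\ge0$, and put $m=n+2$. Let $t=p(1+E_{1m})$, where $E_{1m}$ is the $m\times m$ matrix unit, and put
$$\Gamma_{p,n}=\mathbb Z[1/p]^m\rtimes\langle t\rangle.$$
This is the ascending HNN extension of $\mathbb Z^m$ defined by $t$.

**Proposition 7.1.** *The group $\operatorname{Out}(\Gamma_{p,n})$ has type $F_n$ but not $F_{n+1}$.*

*Proof.* Let $\mathbf P=\{g\in\mathrm{GL}_m:ge_1=e_1,\ e_m^{\mathsf T}g=e_m^{\mathsf T}\}$. An invertible matrix commutes with $E_{1m}$ exactly when it is a scalar multiple of an element of $\mathbf P$. Thus
$$C(\langle t\rangle)=\{\pm p^k:k\in\mathbb Z\}\times\mathbf P(\mathbb Z[1/p]).$$
By (7.1), $\mathbf P(\mathbb Z[1/p])$ embeds with finite index in $\operatorname{Out}(\Gamma_{p,n})$.

Let $\mathbf P'\le\mathbf P$ be the group of upper triangular matrices whose first and last diagonal entries are $1$. The quotient $\mathbf P(\mathbb Q_p)/\mathbf P'(\mathbb Q_p)$ is the space of complete flags in $\mathbb Q_p^n$, which is compact. So $\mathbf P(\mathbb Q_p)$ and $\mathbf P'(\mathbb Q_p)$ have the same properties $C_k$. By Lemma 6.1 and (2.1), $\mathbf P(\mathbb Z[1/p])$ and $\mathbf P'(\mathbb Z[1/p])$ have the same properties $F_k$.

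The latter is Abels's group of $m\times m$ matrices. By the theorem of Abels and Brown [AB], it has type $F_{m-2}$ but not $F_{m-1}$. ∎

For $n=0$, the outer automorphism group is virtually $\mathbb Z[1/p]$. That phenomenon was observed in [AHV].

### 7.2. The hypothesis on the Fitting subgroup is not necessary

Let $\Gamma'=\mathbb Z[1/p]^2\rtimes D_\infty$, where $D_\infty$ is generated by $\operatorname{diag}(p,p^{-1})$ and the coordinate swap. This group is finitely generated and has spectrum $S=\{p\}$. It has trivial centre, no nontrivial finite normal subgroup, and finite abelianization. Its Fitting subgroup is $\mathbb Z[1/p]^2$. By Theorem 3 and (4.1), its group $A'$ is $S$-arithmetic in its Zariski closure $G'$.

Put $\Gamma=\Gamma'\times\mathbb Z$. Both factors are characteristic: $\mathbb Z$ is the centre, and $\Gamma'$ is the kernel of $\Gamma\to\Gamma^{\mathrm{ab}}\otimes\mathbb Q$. The hull of $\Gamma$ is the product of the hull of $\Gamma'$ with $\mathbb G_a$. Hence $A=A'\times\{\pm1\}$ is $S$-arithmetic in $G=G'\times\{\pm1\}$.

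However, $\operatorname{Fitt}(\Gamma)=\mathbb Z[1/p]^2\times\mathbb Z$ has $D_p\ne\mathbf F$, so it is not unipotently $S$-arithmetic.

### 7.3. Nonlinear outer automorphism groups

Let $n\ge1$ and $M=\mathbb Z[1/p]^n\oplus\mathbb Z[1/p]$. For $v\in\mathbb Z[1/p]^n$, define $u_v(x,y)=(x+yv,y)$. Put
$$Q=\{p^ku_v:k\in\mathbb Z,\ v\in\mathbb Z^n\},\qquad\Gamma=M\rtimes Q.$$
The group $\Gamma$ is torsion-free, metabelian and minimax. It is finitely presented, being an ascending HNN extension of the nilpotent group $\mathbb Z^{n+1}\rtimes\mathbb Z^n$.

Here $F=M\rtimes\mathbb Z^n$, $\mathfrak d_p=M\otimes\mathbb Q_p$ and $\mathfrak f_p^\Gamma=0$, while $\Gamma$ acts trivially on $\mathfrak f_p/\mathfrak d_p$. So $r_p=n$, and $\operatorname{Out}(\Gamma)$ is not residually finite.

Each element of $\operatorname{Aut}(M)$ normalizing $Q$ induces an automorphism of $\Gamma$, which is inner exactly when that element lies in $Q$. Applying this to all the $u_v$, and to $\mathrm{GL}_n(\mathbb Z)$ acting on the first summand, gives an embedding
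$$\mathbb Z(p^\infty)^n\rtimes\mathrm{GL}_n(\mathbb Z)\hookrightarrow\operatorname{Out}(\Gamma).$$

For $n\ge2$ this subgroup is not linear over any field. In characteristic $p$, the elements of $p$-power order in a linear group have bounded order. In any other characteristic, $\mathbb Z(p^\infty)^n$ would be diagonalizable over the algebraic closure. Its normalizer would permute the finitely many weights, and so act on it through a finite group. But $\mathrm{GL}_n(\mathbb Z)$ is infinite and acts faithfully.

### 7.4. Mixed groups are needed

Let $p\ne q$ be primes and $\Gamma=\Gamma_{p,0}\times\Gamma_{q,0}$. There are no nonzero homomorphisms between $\mathbb Z[1/p]$ and $\mathbb Z[1/q]$ in either direction. So (7.1) and the computation in §7.1 show that $\operatorname{Out}(\Gamma)$ contains $\mathbb Z[1/p]\times\mathbb Z[1/q]$ with finite index. In particular $R=1$.

Suppose that this group were commensurable with an $S'$-arithmetic group for some finite set $S'$. Passing to a finite-index subgroup and its Zariski closure, we may take the algebraic group to be connected and commutative. By (F4), our group is then commensurable with $\mathbb Z[1/S']^a\times\mathbb Z^b$ for some $a$ and $b$.

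In every finite-index subgroup of $\mathbb Z[1/S']^a\times\mathbb Z^b$, the maximal $p$-divisible and $q$-divisible subgroups coincide if both are nonzero. In every finite-index subgroup of $\mathbb Z[1/p]\times\mathbb Z[1/q]$, they are nonzero and intersect trivially. This is a contradiction.
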